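# Hyperbolic chaos in the triple linkage: explicit parameter domains for free motion and for self-oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove uniform hyperbolicity, in explicit parameter domains, for mechanical systems of three rotators with a hinge constraint. The free motion of the Thurston–Weeks triple linkage is shown to be Anosov for finite cranks and massive rods, with numerical bounds on all lengths and masses. With energy feedback, this linkage has a hyperbolic attractor at every level of excitation. For three self-rotators constrained to the Schwarz surface, the attractor is shown to be uniformly hyperbolic and mixing whenever $\mu\nu\le 1/10$. This domain contains the regime $\mu=0.06$, $\nu=1.5$, which Kuznetsov tested numerically. A smaller explicit domain is obtained for self-rotators in the exact linkage. The proofs use explicit quadratic forms that grow along trajectories, and they need no computer calculations.

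## Introduction

Anosov dynamics and hyperbolic attractors are rough: they survive every sufficiently small change of the equations [1, 2]. This is what makes them desirable in a device. Roughness does not say how large the change may be, however, and a real device has finite dimensions and runs at finite excitation.

The standard mechanical example is the triple linkage of Thurston and Weeks [3]. Hunt and MacKay [4] showed that, for vanishing cranks and massless rods, its free motion reduces to an Anosov geodesic flow on the Schwarz surface $\cos\theta_1+\cos\theta_2+\cos\theta_3=0$. Nearby linkages are then Anosov as well, but this argument does not say how near they must be. Hunt and MacKay suggested specific values on numerical grounds and expected a proof to need computer assistance.

Kourganoff [5] found another Anosov linkage with explicit lengths, in which one mass must be smaller than an unspecified constant. The spatial linkage of Sakaguchi and Shibayama [6] is again treated near a limit. Donnay and Visscher [7] review this situation and give, with computer assistance, a fully explicit Anosov system of another kind, a surface in $\mathbb R^3$ of genus about $1.7\cdot10^{10}$. To our knowledge, no linkage with all lengths and masses specified has been proved to be Anosov.

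Kuznetsov [8, 9] developed the linkage into a family of self-oscillating systems, all written in the limit of vanishing cranks. In one of them, following [4], a feedback fixes the total energy. In another, each disk is an independent self-rotator. There the energy fluctuates, and hyperbolicity was inferred from computed angles between stable and unstable subspaces.

In this paper we remove the limit of vanishing cranks (Theorem 1) and prove hyperbolicity for the self-rotators at finite excitation (Theorem 2). The method of quadratic forms is due to Lewowicz [10] and Wojtkowski [11]. The moving frame is the one used for thermostats [12]. The idea of correcting the form by Fourier modes in the direction of the velocity is taken from Mettler and Paternain [13]. The new ingredients are a closed form of the exact constraint that is suited to estimates, and a quadratic form for which every effect of the self-excitation, including the energy fluctuations, is bounded by the curvature itself.

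Decimal constants below are rounded in the direction that preserves the inequality.

## A. The geodesic flow and the mechanical model

### 1. A criterion of hyperbolicity

We use the following known test [10, 11].

**Criterion.** *Let $\mathcal A$ be a compact invariant set of a smooth flow, containing no equilibria. Let $Q$ be a continuous nondegenerate quadratic form of constant signature on the perturbation vectors over $\mathcal A$, taken modulo the direction of the flow. Suppose that $Q$ strictly increases on every nonzero vector over one unit of time. Then $\mathcal A$ is uniformly hyperbolic, and the number of unstable directions equals the number of positive squares of $Q$.*

Indeed, by compactness the increment of $Q$ is at least a fixed multiple of the squared norm. So the cones $Q\ge0$ and $Q\le0$ are strictly invariant and expanded, in forward and backward time respectively, and the usual cone criterion applies.

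Hyperbolicity is unaffected by smooth changes of time. We therefore use arc length and denote its derivative by a prime. On a surface of curvature $K$, transverse perturbations of a geodesic obey $y''+Ky=0$. Let $X$ generate the geodesic flow, and let $a$ be a smooth function on the unit tangent bundle. Then
$$(yy'+ay^2)'=(y'+ay)^2+E_0y^2,\qquad E_0=Xa-a^2-K. \tag{1}$$
Thus the flow is Anosov if $E_0>0$, even when $K$ is positive in places.

### 2. Anosov geodesic flows near the Schwarz surface

Put $c_j=\cos\theta_j$, $s_j=\sin\theta_j$, $C=\sum c_j^2$, $S=3-C$ and $\Pi=c_1c_2c_3$. In the flat torus of the three angles, consider the surface $\mathcal M$ given by
$$F=c_1+c_2+c_3+G(\theta)=0. \tag{2}$$
With $\tilde s=s-\nabla G$ and $\Sigma=|\tilde s|^2$, its unit normal and second fundamental form are
$$n=\Sigma^{-1/2}\tilde s,\qquad b=\Sigma^{-1/2}\left(\nabla^2G-\operatorname{diag}c\right)\big|_{n^\perp}. \tag{3}$$
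Geodesics satisfy $\theta''=b(\theta',\theta')n$, and $K=\det b$. For the Schwarz surface, $G=0$, this gives the known formula [4, 9]
$$K=-C/(2S^2). \tag{4}$$

**Lemma.** *Suppose that on the torus*
$$|G|\le0.1,\qquad|\nabla G|\le0.045,\qquad\|\nabla^2G\|\le0.052. \tag{5}$$
*Then $\mathcal M$ is a smooth connected surface of genus 3. On it $C\le2.01$, $\|b\|\le1.11$, $|\nabla C|\le\sqrt3$, and*
$$K\le0.0153-0.045\,C,\qquad X^2C\ge1.88-3.89\,C. \tag{6}$$
*For $a=XC/(89-C)$ one has $E_0\ge0.0058$, so the geodesic flow is Anosov.*

*Proof.* On the polygon $|c_j|\le1$, $\sum c_j=-G$, the convex function $C$ is largest at a vertex. Hence $C\le2+G^2\le2.01$ and $S\ge0.99$. Since $|\sqrt\Sigma-\sqrt S|\le0.045$, we have
$$\sqrt\Sigma\ge0.949,\qquad 2.844-C\le\Sigma\le3.158-C,\qquad\sqrt{S/\Sigma}\le1.0474 .$$
This gives $\|b\|\le1.052/0.949\le1.11$. The same bounds hold when $G$ is multiplied by a number in $[0,1]$. So all these level sets are regular, and $\mathcal M$ is isotopic to the Schwarz surface, which has genus 3.

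The restriction of $\operatorname{diag}c$ to $n^\perp$ has determinant $\Delta/\Sigma$. Here $\Delta=\sum\tilde s_i^2c_jc_k$, summed over cyclic permutations of the indices. We have
$$\sum s_i^2c_jc_k=\tfrac12(G^2-C)+G\Pi,\qquad|\Pi|\le(C/3)^{3/2},\qquad\sum c_j^2c_k^2\le C^2/3 .$$
Therefore
$$\Delta\le0.005-\tfrac12C+0.1\,C\sqrt{\tfrac{2.01}{27}}+\tfrac{0.09}{\sqrt3}\,C+\tfrac{0.045^2}{2}\,C\le0.005-0.4197\,C .$$

The absolute values of the two eigenvalues of the restriction sum to at most $\sqrt{2C}$. So the term $\nabla^2G$ in (3) changes the determinant by at most $0.052\sqrt{2C}+0.052^2$. By the inequality $\sqrt C\le0.35+C/1.4$, this is at most $0.02845+0.05253\,C$. Hence
$$K\Sigma^2\le\Delta+(3.158-C)(0.02845+0.05253\,C)\le0.095-0.282\,C-0.052\,C^2. \tag{7}$$

If $C\le0.34$, the right side of (7) is at most $0.282(0.34-C)$, and $\Sigma^2\ge6.27$. If $C=0.34+v$ with $0\le v\le1.67$, then (7) gives
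$$-(K+0.045v)\Sigma^2\ge0.0068+0.317v+0.052v^2-0.045v(2.818-v)^2\ge0.0068-0.041v+0.23v^2>0 .$$
In both cases $K\le0.045(0.34-C)$, which is the first inequality in (6).

Along a geodesic with unit tangent $e$,
$$X^2C=2-4\sum c_j^2e_j^2-2b(e,e)\sum c_js_jn_j .$$
We have $\sum c_j^2s_j^2\le CS/3$, which also gives $|\nabla C|\le\sqrt3$. Moreover,
$$\bar c:=\max|c_j|\le\sqrt{2C/3}+|G|/3\le0.8165\sqrt C+0.0334 .$$
It follows that
$$X^2C\ge2-4\bar c^2-1.21\sqrt C\,(\bar c+0.052)\ge1.995-3.655\,C-0.322\sqrt C\ge1.88-3.89\,C .$$

Finally, for the stated $a$,
$$E_0=\frac{X^2C}{89-C}-K\ge\frac{1.88}{89}-\frac{3.89\,C}{86.99}-0.0153+0.045\,C\ge0.0058 .\qquad\square$$

### 3. The triple linkage with finite cranks

Three disks, each with moment of inertia $I$, turn about the points $\rho_j=e^{2\pi\mathrm ij/3}$ of the complex plane. Disk $j$ carries a hinge at
$$P_j=\rho_j(1-re^{\mathrm i\theta_j}).$$
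Three thin rods of length $R$ join these hinges to a common movable hinge $P_0$. The rods and hinges have total mass $\mathfrak m\ge0$, distributed in any way along the rods.

**Theorem 1.** *Let*
$$0<r\le\frac1{40},\qquad|R^2-1-r^2|\le\frac r{25},\qquad\mathfrak m\,r^2\le\frac I{1000}. \tag{8}$$
*Then the configuration space of the triple linkage is a surface of genus 3, and the free motion is an Anosov flow on every level of positive energy.*

For example, place the axles 1 m from the center, and take cranks of 25 mm, rods of 1 m, and uniform disks of mass 1 kg and radius 0.5 m. Then (8) holds as long as the rods and hinges together weigh at most 200 g.

We first treat massless rods. Introduce
$$z_0=\tfrac13\sum e^{\mathrm i\theta_j},\qquad z_\pm=\tfrac13\sum\rho_j^{\pm1}e^{\mathrm i\theta_j},\qquad\alpha=1-rz_0,\qquad\beta=-rz_-,\qquad\gamma=\beta/\alpha .$$
Then $|z_0|^2+|z_+|^2+|z_-|^2=1$ and $P_j=-rz_++\alpha\rho_j+\beta\bar\rho_j$. Since $|\beta|<|\alpha|$, the three hinges are never collinear. The center and radius of the circle through them are
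$$P_0=-rz_++\alpha\,\frac{\bar\gamma-\gamma^2}{1-|\gamma|^2},\qquad R_c=|\alpha|\,\frac{|1-\gamma^3|}{1-|\gamma|^2}. \tag{9}$$
To check this, use $\rho_j^3=1$ to obtain
$$P_j-P_0=\frac{\bar\alpha\rho_j-\bar\beta}{\alpha-\beta\rho_j}\cdot\frac{\alpha^3-\beta^3}{|\alpha|^2-|\beta|^2},$$
where the first factor has modulus one.

The constraint is $R_c=R$. Write $R_c^2=|\alpha|^2+2|\beta|^2+\mathcal R$. Then $F=\frac3{2r}(R^2-R_c^2)$ has the form (2), with
$$G=\frac3{2r}(R^2-1-r^2)+rG_1-\frac3{2r}\mathcal R,\qquad G_1=\tfrac32\left(|z_+|^2-|z_-|^2\right)=\frac1{\sqrt3}\sum_j\sin(\theta_j-\theta_{j+1}). \tag{10}$$
Here $|G_1|\le3/2$. The squared pairwise differences of three numbers in $[-1,1]$ sum to at most 8, so $|\nabla G_1|\le\sqrt{8/3}$. Since $\sum(v_j-v_{j+1})^2\le3|v|^2$, also $\|\nabla^2G_1\|\le\sqrt3$.

To estimate $\mathcal R$, consider power series in $rz_0$, $rz_-$ and their conjugates. Say that such a series is *majorized* by $\sum a_lx^l$ if the absolute values of its coefficients of total degree $l$ sum to at most $a_l$. Along a straight line of unit speed in the torus, each of $z_0,z_\pm$ is bounded by $1$, its first derivative by $1/\sqrt3$, and its second derivative by $1/3$. So a majorized series and its first two derivatives are bounded by
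$$\sum a_lr^l,\qquad\frac1{\sqrt3}\sum l\,a_lr^l,\qquad\frac13\sum l^2a_lr^l. \tag{11}$$

Now $\alpha$ is majorized by $1+x$, and $\gamma$ by $y=x/(1-x)$. By (9), $\mathcal R$ is majorized by
$$(1+x)^2\left[\frac{(1+y^3)^2}{(1-y^2)^2}-1-2y^2\right]=x^3\,\frac{(1+x)^2}{(1-x)^2}\cdot\frac{2-3x}{(1-2x)^2}.$$
The last two factors are majorized by $1/(1-4x)$ and $2/(1-2.5x)$. Hence $\mathcal R$ is majorized by $2x^3/(1-6.5x)$.

For $r\le1/40$, formula (11) now bounds $\frac3{2r}\mathcal R$ and its first two derivatives by $3.59r^2$, $6.61r^2$ and $12.46r^2$. Thus
$$|G|\le0.06+1.5r+3.59r^2,\qquad|\nabla G|\le1.633r+6.61r^2,\qquad\|\nabla^2G\|\le1.733r+12.46r^2 .$$
These bounds imply (5). The Lemma then proves Theorem 1 for $\mathfrak m=0$.

### 4. Massive rods and hinges

By (9), $P_0$ is the sum of $-\frac{2r}3\sum\rho_jc_j$ and a series majorized by
$$\frac{(1+x)y}{1-y}-x=\frac{3x^2}{1-2x}.$$
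Along a line of unit speed, the first two derivatives of $P_0$ are therefore at most $r\sqrt{2/3}+3.75r^2$ and $2r/3+4.5r^2$. Both are less than $r$. The first two derivatives of $P_j$ are also at most $r$.

Each material point $Y$ of a rod is a fixed convex combination of $P_0$ and some $P_j$. So for a unit vector $v$ tangent to $\mathcal M$,
$$|dY(v)|\le r,\qquad|\operatorname{Hess}Y(v,v)|\le r(1+\|b\|)\le2.11\,r. \tag{12}$$
Here the Hessian refers to the metric $g_0$ that the torus induces on $\mathcal M$.

Up to the factor $I/2$, the kinetic energy is the metric
$$g=g_0+I^{-1}\int|dY|^2d\mathfrak m .$$
With $\varepsilon=\mathfrak mr^2/I\le10^{-3}$, we have $g_0\le g\le(1+\varepsilon)g_0$.

The metric $g$ is induced on the graph of a map from $(\mathcal M,g_0)$ into a Euclidean space. The second fundamental form of this graph is the normal part of the Hessian of the map, and the tangential part is the difference of the two connections. By (12), on a $g_0$-unit vector these are at most $2.11\sqrt\varepsilon$ and $2.11\varepsilon$ respectively.

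In a $g_0$-orthonormal basis, the Gauss equation therefore gives $K_g\det g\le K+2.11^2\varepsilon$, with $1\le\det g\le(1+\varepsilon)^2$. From (6) we obtain
$$K_g\le0.01976-0.0449\,C,\qquad X_g^2C\ge\frac{1.88}{1+\varepsilon}-3.89\,C-2.11\sqrt3\,\varepsilon\ge1.874-3.89\,C .$$
Hence
$$\frac{X_g^2C}{89-C}-K_g\ge\frac{1.874}{89}-\frac{3.89\,C}{86.99}-0.01976+0.0449\,C>0.001 .$$
By (1), the geodesic flow of $g$ is Anosov. This completes the proof of Theorem 1. $\square$

## B. Self-oscillating systems with hinge constraint

### 1. System with an attracting energy surface

Let $W$ be the kinetic energy of the linkage. Following [4, 9], apply the generalized force $(\mu-2\nu W)\,\partial W/\partial\dot\theta$. For $I=1$ and massless rods, this is Eq. (15) of [9].

The force is parallel to the momentum, so the paths remain geodesics. The speed $v=\sqrt{2W}$ obeys $v'=\mu-\nu v^2$. In arc length, the system is thus the direct product of the geodesic flow and a scalar equation with a stable fixed point. Theorem 1 gives the following.

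**Corollary.** *Under conditions (8), for all $\mu,\nu>0$, the surface $W=\mu/2\nu$ is a uniformly hyperbolic attractor. It attracts every motion with nonzero initial velocity.*

### 2. System of three self-rotators

Now let $I=1$ and $\mathfrak m=0$, and let the torque on each disk depend only on the velocity of that disk:
$$\ddot\theta_j=(\mu-\nu\dot\theta_j^2)\dot\theta_j+\Lambda\,\partial F/\partial\theta_j,\qquad F(\theta)=0,\qquad\mu,\nu>0. \tag{13}$$
Here $\Lambda$ is the Lagrange multiplier. For $G=0$, this is the system of three self-rotators with hinge constraint of [9].

**Theorem 2.** *Assume one of the following:*

*(a) $F=\cos\theta_1+\cos\theta_2+\cos\theta_3$ and $\mu\nu\le1/10$;*

*(b) $F$ is the exact constraint of a linkage satisfying (8), and $\mu\nu\le10^{-5}$.*

*Then system (13) has a uniformly hyperbolic attractor, with one unstable and two stable directions, which attracts every motion with nonzero initial velocity. The flow on the attractor is topologically orbit equivalent to the geodesic flow on $\mathcal M$. The attractor carries a unique Sinai–Ruelle–Bowen measure, and this measure is mixing.*

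To identify the flow on the attractor, we shall need hyperbolicity along a whole path of systems. We therefore replace $\dot\theta_j^2$ in (13) by
$$\eta\,\dot\theta_j^2+\tfrac12(1-\eta)|\dot\theta|^2,\qquad0\le\eta\le1 .$$
System (13) corresponds to $\eta=1$.

Let $e=\dot\theta/|\dot\theta|$ and $f=n\times e$. Let $V$ generate the rotation of $e$ in the tangent plane, and put $H=[V,X]$. Then $[V,H]=-X$ and $[X,H]=KV$. Writing $b_{ef}=b(e,f)$ and so on, we have
$$Ve=f,\quad Xe=b_{ee}n,\quad Xf=He=b_{ef}n,\quad Hf=b_{ff}n,\quad Xn=-b_{ee}e-b_{ef}f. \tag{14}$$
Define
$$m=\eta\sum e_j^4+\frac{1-\eta}2,\qquad p=\eta\sum e_j^3f_j,\qquad A=\eta\sum e_j^3n_j .$$
Then $1/3\le m\le1$, $Vm=4p$ and $Hm=4b_{ef}A$.

Put $\sigma=\nu|\dot\theta|$ and $\delta^2=\mu\nu$. Projecting the equations of motion onto $e$ and $f$ shows that, in arc length, the flow is generated by
$$\mathbf F=X+\lambda V+u\,\partial_\sigma,\qquad\lambda=-\sigma p,\qquad u=\delta^2-\sigma^2m. \tag{15}$$

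Every motion with $\sigma\ne0$ enters the trapping region $\delta/2\le\sigma\le2\delta$. Let $\mathcal A_\eta$ be the maximal invariant set of this region. On it $\delta\le\sigma\le\sqrt3\,\delta$, so that
$$\chi:=\delta^2/\sigma^2\in[1/3,1],\qquad\sigma^2\le0.3 .$$

### 3. Variation equations and the quadratic form

Modulo $\mathbf F$, the commutation relations give
$$\begin{aligned}[\mathbf F,H]&=(K+\lambda^2-H\lambda)V+(\lambda u-Hu)\partial_\sigma,\\ [\mathbf F,V]&=-H-(V\lambda)V-(Vu)\partial_\sigma,\\ [\mathbf F,\partial_\sigma]&=pV+2\sigma m\,\partial_\sigma .\end{aligned}$$
So a perturbation $yH+zV+\sigma\zeta\,\partial_\sigma$ evolves according to
$$\begin{aligned}y'&=z,\\ z'&=-(K+\sigma Hp+\sigma^2p^2)y-\sigma(Vp)z-\sigma p\zeta,\\ \zeta'&=-\sigma\big[(4b_{ef}A-\sigma p(\chi-m))y+4pz+(m+\chi)\zeta\big].\end{aligned} \tag{16}$$

The difficulty lies in the term $\sigma Hp$. It is linear in $b$, whereas $K$ is quadratic, so near the eight flat points of the Schwarz surface it is not bounded by a multiple of $|K|$. We shall show that its leading part is a derivative along the flow.

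Put $\omega=e+\mathrm if$ and $Z_l=\sum_j\omega_j^{\,l}n_j^{4-l}$. Let $\pi_2$ and $\pi_3$ be the second and third elementary symmetric functions of $n_1^2,n_2^2,n_3^2$. Since the frame is orthonormal, $|\omega_j|^2=1-n_j^2$, and $\omega_i\bar\omega_j=-n_in_j\pm\mathrm in_k$ for distinct $i,j,k$. Expanding the squares gives
$$\begin{aligned}|Z_1|^2&=\pi_2-4\pi_2^2+3\pi_3,&|Z_2|^2&=4\pi_2^2-12\pi_3,\\ |Z_3|^2&=\pi_2-4\pi_2^2+27\pi_3,&|Z_4|^2&=4(1-\pi_2)^2-48\pi_3 .\end{aligned} \tag{17}$$
Since $0\le3\pi_3\le\pi_2^2$ and $\pi_2\le1/3$, we have $|Z_1|^2\le1/12$ and $|Z_3|^2\le8/9$.

The Fourier expansion of $m$ in the direction of the velocity is $m=m_0+m_2+m_4$, where
$$m_0=\tfrac12+\tfrac\eta4(1-3\pi_2)\in\left[\tfrac12,\tfrac34\right],\qquad m_2=-\tfrac\eta2\operatorname{Re}Z_2,\qquad m_4=\tfrac\eta8\operatorname{Re}Z_4 .$$
The amplitudes of the two oscillating modes are at most
$$\hat m_2:=|Z_2|/2\le\pi_2,\qquad\hat m_4:=|Z_4|/8\le(1-\pi_2)/4. \tag{18}$$

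We also need a bound on $A^2+p^2$. For $\eta=1$, it equals $\sum e_j^6-m^2$. In terms of the symmetric functions $\epsilon_2=(1-m)/2$ and $\epsilon_3$ of the $e_j^2$, this is
$$\epsilon_2-4\epsilon_2^2+3\epsilon_3\le\epsilon_2(1-3\epsilon_2).$$
Hence
$$A^2+p^2\le\tfrac14(1-m)(3m-1)\le\min\left\{\tfrac1{12},\ 0.0858\,(m+\chi)\right\}. \tag{19}$$
The first inequality extends to all $\eta$, because its right side is concave and nonnegative on $[1/3,1]$. The second holds because the ratio of $\frac14(1-m)(3m-1)$ to $m+\frac13$ is at most $\frac32-\sqrt2$.

The correcting function is
$$h=\tfrac12m_2-m_4=\eta\left(\tfrac32\sum e_j^2f_j^2+\tfrac12\sum e_j^4-\tfrac38\sum n_j^4-\tfrac38\right).$$
By (14), omitting the index $j$,
$$\begin{aligned}Xh&=\eta\sum\left[3b_{ee}ef^2n+3b_{ef}e^2fn+2b_{ee}e^3n+\tfrac32(b_{ee}e+b_{ef}f)n^3\right],\\ Hp&=\eta\sum\left[3b_{ef}e^2fn+b_{ff}e^3n\right].\end{aligned}$$
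Let $T=\operatorname{tr}b$ and $b_*=\frac12(b_{ee}-b_{ff})+\mathrm ib_{ef}$, so that $|b_*|^2=T^2/4-K$. Using $\sum en(e^2+f^2+n^2)=0$, we find
$$D_1:=Xh-Hp=-\eta\left[\tfrac14T\operatorname{Re}Z_3+\tfrac32\operatorname{Re}(b_*Z_1)\right].$$
In particular,
$$|D_1|\le\frac{|T|}{\sqrt{18}}+\frac32|b_*||Z_1|. \tag{20}$$

Now let $a$ be a function on the unit tangent bundle, and set
$$Q=yz+(a+\sigma h)y^2-\tfrac14\zeta^2. \tag{21}$$
This form has one positive and two negative squares. Put $w=z+(a+\sigma(m-m_0))y$. Since $2h-Vp=2(m-m_0)$, equations (16) give
$$Q'=(w+\sigma p\zeta)^2+Ey^2+\sigma B\,y\zeta+\tfrac\sigma2(m+\chi-2\sigma p^2)\zeta^2, \tag{22}$$
where
$$\begin{aligned}E&=(a+\sigma h)'-K-\sigma Hp-\sigma^2p^2-\big(a+\sigma(m-m_0)\big)^2,\\ B&=2b_{ef}A-\Gamma p,\qquad\Gamma=1+2a+\tfrac\sigma2(\chi+3m-4m_0).\end{aligned}$$

Expanding the derivative in $E$ by (15), we obtain
$$E=E_0-\sigma\left[pVa+2a(m-m_0)\right]+\sigma D_1+(\delta^2-\sigma^2m_0)h-\sigma^2D_2, \tag{23}$$
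with $E_0$ from (1) and
$$D_2=\tfrac32m_2(m_2+m_4)+\tfrac3{16}\left[(Vm_2)^2-(Vm_4)^2\right].$$
Since $m_2^2+(Vm_2)^2/4\le\hat m_2^2$, we have
$$D_2\le\tfrac32\hat m_2(\hat m_2+\hat m_4),\qquad|h|,\,|p|\le\tfrac12\hat m_2+\hat m_4,\qquad|\delta^2-\sigma^2m_0|\le(3m_0-1)\delta^2. \tag{24}$$

By (19), $m+\chi-2\sigma p^2\ge0.905(m+\chi)$. So the form (22) is positive definite wherever
$$E>0.553\,\sigma\,\frac{B^2}{m+\chi}. \tag{25}$$

### 4. Estimates on the Schwarz surface

In case (a) take $a=0$, so that $E_0=\kappa:=-K$. Introduce $\tau=C/S\in[0,2]$.

The relation $\sum c_j=0$ gives $\sum c_j^4=C^2/2$ and $54\Pi^2\le C^3$. Also $n_j^2=(1-c_j^2)/S$, and (3) gives $T=-3\Pi/S^{3/2}$. Hence
$$\kappa=\frac{\tau(1+\tau)}6,\qquad\pi_2=\frac{4-\tau^2}{12},\qquad\pi_3=\frac{(2-\tau)^2(1+\tau)}{108}-\frac{T^2}9,\qquad T^2\le\frac{\tau^3}6 .$$
It follows that $T^2\le\kappa/2$: use the last inequality for $\tau\le1$, and $\pi_3\ge0$ for $\tau\ge1$. Therefore $b_{ef}^2\le|b_*|^2\le\frac98\kappa$.

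Substitution in (17) gives
$$|Z_1|^2=\frac{\kappa\tau(2-\tau)}6-\frac{T^2}3,\qquad|Z_2|^2=\frac{\tau^2(2-\tau)^2}{36}+\frac{4T^2}3,\qquad|Z_4|^2=\frac{\tau^2(8-\tau)^2}{36}+\frac{16T^2}3 .$$
With $T^2\le\tau^3/6$, this yields
$$\hat m_2\le\frac{\tau(2+\tau)}{12},\qquad\hat m_4\le\frac{\tau(8+\tau)}{48},\qquad\tfrac12\hat m_2+\hat m_4\le\frac{\tau(4+\tau)}{16}. \tag{26}$$
For $\tau\ge1$ we use (18) instead, which gives
$$\hat m_2\le\tfrac14,\qquad\hat m_2+\hat m_4\le\tfrac7{16},\qquad\tfrac12\hat m_2+\hat m_4\le\tfrac5{16}. \tag{27}$$

We now bound by multiples of $\kappa$ the three remaining terms of (23) and the right side of (25).

*The term $\sigma D_1$.* By (20) and the Cauchy–Schwarz inequality,
$$D_1^2\le\left(\frac16+\frac{81}{32}\kappa\right)\left(\frac{T^2}3+|Z_1|^2\right)=\kappa^2\,\frac{(2-\tau)(32+81\tau+81\tau^2)}{192(1+\tau)}\le\frac{100}{192}\,\kappa^2 .$$
The last step says that $36-30\tau-81\tau^2+81\tau^3\ge0$. This cubic equals
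$$81(\tau-0.82)^2(\tau+0.64)+0.5532\,\tau+1.142784,$$
so it is positive. Hence $\sigma|D_1|\le0.396\kappa$.

*The term with $h$.* We have $3m_0-1\le(8+3\tau^2)/16$. For $\tau\le1$, combine (24), (26) and the inequality $(8+3\tau^2)(4+\tau)\le32(1+\tau)$. For $\tau\ge1$, combine (24), (27) and $5(8+3\tau^2)\le32\tau(1+\tau)$. In both cases
$$|(\delta^2-\sigma^2m_0)h|\le\tfrac34\delta^2\kappa\le0.075\kappa .$$

*The term $\sigma^2D_2$.* By (24) and (26),
$$D_2\le\kappa\,\frac{\tau(2+\tau)(16+5\tau)}{64(1+\tau)} .$$
The fraction increases with $\tau$. It is below $0.29$ at $\tau=3/5$ and equals $63/128$ at $\tau=1$. For $\tau\ge1$, (27) gives $D_2\le21/128\le\frac{63}{128}\kappa$. So $\sigma^2D_2\le0.087\kappa$ for $\tau\le3/5$, and $\sigma^2D_2\le0.148\kappa$ everywhere.

*The coupling with the energy.* Since $1/2\le m_0\le3/4$, we have
$$0<\Gamma\le1+\tfrac\sigma2(\chi+3m-2).$$
The square of the right side is convex in $(m,\chi)$. For $\sigma^2\le0.3$, it does not exceed $\frac32(m+\chi)$ at the four corners of the square $[1/3,1]^2$. Hence $\Gamma^2\le\frac32(m+\chi)$ throughout.

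If $\tau\ge3/5$, then $\kappa\ge0.16$. By (19),
$$\frac{B^2}{m+\chi}\le\frac{(4b_{ef}^2+\Gamma^2)(A^2+p^2)}{m+\chi}\le0.3861\kappa+\frac18\le1.168\kappa .$$
If $\tau\le3/5$, then (24) and (26) give
$$p^2\le\frac{3\tau(4+\tau)^2}{128(1+\tau)}\,\kappa\le0.186\kappa .$$
The triangle inequality then gives
$$\frac{B^2}{m+\chi}\le\left(\sqrt{0.3861}+\sqrt{1.5\cdot0.186}\right)^2\kappa\le1.322\kappa .$$

Since $0.553\,\sigma\le0.303$, we arrive at the following upper bounds, in units of $\kappa$.

| | $D_1$ term | $h$ term | $D_2$ term | right side of (25) | total |
|---|---|---|---|---|---|
| $\tau\le3/5$ | 0.396 | 0.075 | 0.087 | 0.401 | 0.959 |
| $\tau\ge3/5$ | 0.396 | 0.075 | 0.148 | 0.354 | 0.973 |

Both totals are less than one. So (25) holds wherever $\kappa>0$, that is, away from the eight points $\theta_j=\pm\pi/2$. At those points $E=B=0$, and $Q'\ge0$. A trajectory has unit speed and passes through these points only at isolated instants. Therefore $Q$ strictly increases on every nonzero vector over unit length. By the Criterion, $\mathcal A_\eta$ is hyperbolic for all $\eta\in[0,1]$.

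### 5. Estimates for the exact linkage

In case (b) take $a$ from the Lemma. Then
$$E_0\ge0.0058,\qquad|a|,\,|Va|\le0.02,\qquad\sigma\le0.0055,\qquad|\Gamma|\le1.05 .$$
Formulas (14)–(25) hold on any surface in the torus, and they give the following bounds.

- By (19) and $|m-m_0|\le1/2$, we have $|pVa+2a(m-m_0)|\le0.026$.
- By (20) and $\|b\|=|T|/2+|b_*|$, we have $|D_1|\le0.472\|b\|\le0.524$.
- By (18) and (24), the last two terms of (23) together are at least $-2\delta^2$.
- By (19), we have $B^2/(m+\chi)\le0.0858\,(4\|b\|^2+\Gamma^2)\le0.518$.

So the left side of (25) exceeds the right side by at least
$$0.0058-(0.026+0.524+0.287)\,\sigma-2\delta^2>0.001 .$$
Again $\mathcal A_\eta$ is hyperbolic for all $\eta\in[0,1]$.

### 6. Structure of the attractor

The sets $\mathcal A_\eta$ are hyperbolic and share one trapping region. By the structural stability of hyperbolic attractors [2], the flows on them are orbit equivalent for nearby values of $\eta$, and hence for all $\eta\in[0,1]$.

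At $\eta=0$ we have $m=1/2$ and $p=0$. So $\mathcal A_0$ is the surface $\sigma=\sqrt2\,\delta$, and it carries the geodesic flow. This flow is Anosov and preserves volume, so it is transitive [1]. Thus $\mathcal A_1$ is a transitive hyperbolic attractor, orbit equivalent to the geodesic flow.

Such an attractor has a unique Sinai–Ruelle–Bowen measure, which gives the time averages for almost all initial conditions in its basin. This measure is mixing unless the flow is a suspension with constant return time [14, 15].

In the latter case there would be a continuous map from $\mathcal A_1$ to the circle, with positive degree on every periodic orbit. The orbit equivalence would transfer this map to the unit tangent bundle of $\mathcal M$. But a closed geodesic and its reverse define opposite homology classes there, as one sees by rotating the velocity through $\pi$. They cannot both have positive degree. So the measure is mixing, and Theorem 2 is proved. $\square$

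## Conclusion

The triple linkage is Anosov in the explicit domain (8), which allows finite cranks, massive rods and a tolerance on the rod length. With energy feedback, every such mechanism has a hyperbolic attractor for all positive $\mu$ and $\nu$.

For independent self-rotators on the Schwarz surface, hyperbolicity holds throughout $\mu\nu\le1/10$. The outcome of the angle test of [9] at $\mu=0.06$, $\nu=1.5$ is thereby proved for all trajectories on the attractor. Mixing also shows that the power spectrum of any continuous observable has no discrete lines at nonzero frequencies.

The bounds are sufficient conditions and are not claimed to be sharp; the constant in Theorem 2(b) is particularly crude. We make no claim about the particular linkage dimensions suggested numerically in [4]. The second value tested in [9], $\mu=0.39$ at $\nu=1.5$, lies outside our domain. The models of [9] with potential interaction, and the electronic circuit derived from them, are not treated here.
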